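# HYPOTHESIS TEST FOR THE ORDER OF A NORMAL MIXTURE: ANY NUMBER OF COMPONENTS AND ITERATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The EM-test for normal mixtures is known to have a chi-squared limit when each null component is split in two and the number of iterations is fixed. We remove both restrictions. When order $m_0$ is tested against any order $m>m_0$ with unequal variances, the limiting distribution is $\chi^2_{2(m-m_0)}$. In particular, it is $\chi^2_{2m-2}$ for the test of homogeneity. The convergence is uniform in the number of iterations, it extends to the fully maximized modified likelihood ratio statistic, and it needs no compact parameter space. The penalty on the smallest mixing proportion $\alpha$ only has to grow faster than $\log\log(1/\alpha)$. For the fully maximized statistic this order cannot be lowered. When the components share an unknown variance, a modified likelihood ratio test of homogeneity has the limit $0.5\chi^2_{2m-3}+0.5\chi^2_{2m-2}$.

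## 1. Introduction

Finite normal mixtures describe populations that consist of several unobserved groups, and the subject matter often suggests more than two groups. A trait governed by a major gene, for instance, has one component for each of three genotypes. Let $f(x;\theta,\sigma)$ be the $N(\theta,\sigma^2)$ density. For a random sample $X_1,\dots,X_n$, the model of order $m$ and its log-likelihood are

$$g(x)=\sum_{j=1}^m\alpha_jf(x;\theta_j,\sigma_j),\qquad l_n(g)=\sum_{i=1}^n\log g(X_i).\tag{1.1}$$

Likelihood inference on the order is difficult. The function $l_n$ is unbounded, the Fisher information for a mixing proportion can be infinite, and changes in the means can cancel changes in the variances. The following example shows that this cancellation can hide a third component from a test that fits only two.

**Example 1.** For $0<\eta<1$, the mixture

$$\tfrac16N(-\sqrt3\eta,1-\eta^2)+\tfrac23N(0,1-\eta^2)+\tfrac16N(\sqrt3\eta,1-\eta^2)$$

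has the same first five moments as $N(0,1)$. Its sixth moment is smaller by $6\eta^6$. When $\eta^6=\tau/\sqrt n$, the two-component EM-test has limiting power equal to its level, however large $\tau$ is. The three-component test below has noncentrality $\tau^2/20$ (see Section 3.3).

The EM-test was introduced by Li, Chen and Marriott (2009). Chen and Li (2009) applied it to one against two normal components and obtained the $\chi_2^2$ limit for unequal variances and a fixed number of iterations. Chen, Li and Fu (2012) split each of $m_0$ null components in two and obtained $\chi^2_{2m_0}$. Kasahara and Shimotsu (2015, 2019) tested $m_0$ against $m_0+1$ components in regression and multivariate models. Their results include the likelihood ratio test with proportions bounded away from zero. For two components with a common variance, Chen and Kalbfleisch (2005) gave an asymptotic upper bound for the modified likelihood ratio test, and Qin and Smith (2004) found the limit $0.5\chi_1^2+0.5\chi_2^2$. In all of these limit theorems, at most two fitted components merge at any one null component.

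When more components merge, their cancellation is governed by a polynomial system of Ho and Nguyen (2016). Zhang and Zhang (2026) recently settled the Ho–Nguyen conjecture on this system: a nondegenerate mixture of $r$ normals cannot match the first $2r$ moments of a single normal. Their proof rests on a sign-change bound of Kalai, Moitra and Valiant (2010). Their theorem determines convergence rates, but not the distribution of a test statistic.

In this paper we find that distribution for every $m_0$ and $m$. Three further facts are needed:

1. The first $2r$ Hermite moments of $r$ merging components control all higher ones, uniformly in the proportions.
2. For any prescribed positive proportions, these $2r$ moments can take arbitrary small values.
3. Over the whole parameter space, the penalized log-likelihood ratio is at most of order $\log\log n$.

Section 2 treats a common variance. Section 3 treats unequal variances and contains the main result, Theorem 3. All proofs are in the Appendix.

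## 2. Normal mixtures with a common variance

Suppose that $\sigma_1=\dots=\sigma_m=\sigma$ in (1.1), with $m\ge2$, and that we wish to test homogeneity. Let $\bar X$ and $s_n^2$ be the sample mean and variance (with divisor $n$), and let $\hat f_0=f(\cdot\,;\bar X,s_n)$. Throughout the paper we use the inverse gamma penalty recommended by Chen and Li (2009),

$$p_n(\sigma;\tau)=-\lambda_n\{\tau^2/\sigma^2+\log(\sigma^2/\tau^2)-1\}\le0,$$

with nonrandom $\lambda_n\ge0$. Given a penalty $p(\alpha)$ on the proportions, define

$$M_n^{=}=2\Big[\sup_{\alpha,\theta,\sigma}\{l_n(g)+p_n(\sigma;s_n)+p(\alpha)\}-l_n(\hat f_0)\Big].$$

The supremum is over all positive proportions, all real means and all $\sigma>0$.

### 2.1. Asymptotic properties

In this section put $L_n=\log\log n$. We use the following conditions.

- **C0.** $p$ is continuous on the set of positive proportions, $p\le0$, and $p$ vanishes at some point.
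- **C1.** $\lambda_n=o(n^{1/m})$.
- **C2.** $L_n^{-1}\sup\{p(\alpha):\min_j\alpha_j\le n^{-1/3}\}\to-\infty$.

Let $H_k$ be the monic Hermite polynomials orthogonal under $N(0,1)$. Let $\omega=(\omega_1,\dots,\omega_m)$ be the weights of the $m$-point Gauss–Hermite rule for $N(0,1)$. They are $(1/2,1/2)$ for $m=2$ and $(1/6,2/3,1/6)$ for $m=3$. Under the null distribution $N(\theta_0,\sigma_0^2)$, put

$$Z_{nk}=(n\,k!)^{-1/2}\sum_{i=1}^nH_k\{(X_i-\theta_0)/\sigma_0\}.$$

**Theorem 1.** *Suppose that C0–C2 hold and $p(\omega)=0$. Under the null distribution,*

$$M_n^{=}=\sum_{k=3}^{2m-1}Z_{nk}^2+\{\min(Z_{n,2m},0)\}^2+o_p(1)\ \xrightarrow{d}\ 0.5\chi^2_{2m-3}+0.5\chi^2_{2m-2}.$$

One may take $\lambda_n=0$ and $p(\alpha)=\log\min_j(\alpha_j/\omega_j)$. For $m=2$ the limit is that of Qin and Smith (2004).

The result can be read from the moments. Near the Gauss–Hermite configuration, the first $2m-1$ Hermite moments can be fitted freely. The next one can only be negative, as in Example 1. The null model uses up the first two.

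## 3. Normal mixtures with unequal variances

### 3.1. The test procedure

The null hypothesis is now that the true density is

$$f_0(x)=\sum_{h=1}^{m_0}\pi_{0h}f(x;\theta_{0h},\sigma_{0h}),$$

with positive proportions and distinct pairs $(\theta_{0h},\sigma_{0h})$. Following Chen, Tan and Zhang (2008), let $\hat f_0$ maximize

$$l_n(g)-\sum_h\{s_n^2/\sigma_h^2+\log(\sigma_h^2/s_n^2)\}$$

over mixtures of order $m_0$. Denote its parameters by $(\hat\pi_h,\hat\theta_h,\hat\sigma_h)$. Let $V_h$ be the set of points $(\theta,\sigma)$ at least as close to $(\hat\theta_h,\hat\sigma_h)$ as to any other fitted pair.

Choose positive integers $r=(r_1,\dots,r_{m_0})$ with sum $m>m_0$, and split the $h$th component into $r_h$ parts:

$$g(x)=\sum_h\pi_h\sum_{j=1}^{r_h}\beta_{hj}f(x;\theta_{hj},\sigma_{hj}),\qquad\sum_h\pi_h=1,\quad\sum_j\beta_{hj}=1.$$

The fitted null components are labelled by a consistent rule, such as increasing means when the true means are distinct. The labelling is immaterial if all $r_h$ are equal. Write $\Psi$ for the full parameter and

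$$pl_n(\Psi)=l_n(g)+\sum_{h,j}p_n(\sigma_{hj};\hat\sigma_h)+p(\beta).$$

Let $\Omega$ be the set of $\Psi$ with $\beta_{hj}>0$ and $(\theta_{hj},\sigma_{hj})\in V_h$ for all $h,j$. When $m_0=1$, the cell $V_1$ is the whole half-plane and $\hat f_0=f(\cdot\,;\bar X,s_n)$.

Fix positive initial values $\beta^{[1]},\dots,\beta^{[J]}$ with $p(\beta^{[1]})=0$. For each $\ell$, let $\Psi_\ell^{(1)}$ maximize $pl_n$ over $\Omega$ subject to $\beta=\beta^{[\ell]}$. The E-step computes

$$w_{ihj}=\pi_h\beta_{hj}f(X_i;\theta_{hj},\sigma_{hj})/g(X_i),\qquad n_{hj}=\sum_iw_{ihj}.$$

The M-step, which is unconstrained, sets

$$\pi_h=\frac1n\sum_jn_{hj},\qquad\beta=\arg\max\Big\{\sum_{h,j}n_{hj}\log\beta_{hj}+p(\beta)\Big\},$$

$$\theta_{hj}=\frac{\sum_iw_{ihj}X_i}{n_{hj}},\qquad\sigma_{hj}^2=\frac{\sum_iw_{ihj}(X_i-\theta_{hj})^2+2\lambda_n\hat\sigma_h^2}{n_{hj}+2\lambda_n}.$$

Let $\Psi_\ell^{(K)}$ be the result of $K-1$ iterations. The EM-test statistic and the modified likelihood ratio statistic are

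$$EM_n^{(K)}=2\{\max_\ell pl_n(\Psi_\ell^{(K)})-l_n(\hat f_0)\},\qquad M_n=2\{\sup_\Omega pl_n-l_n(\hat f_0)\}.$$

### 3.2. Asymptotic properties

Conditions C0 and C2 are now read with $\beta$ in place of $\alpha$ and with

$$L_n=\log\log n+\log^+(1/\lambda_n).$$

We also require the following.

- **C3.** $\lambda_n\ge n^{-A}$ for some $A>0$.

The first result bounds the likelihood on the entire parameter space.

**Theorem 2.** *Let $m\ge m_0$. There is a constant $C$ such that, under $f_0$ and simultaneously for all mixtures (1.1),*

$$l_n(g)-l_n(f_0)\le-\frac n{64}\|g-f_0\|_1^2+C\Big\{\log\log n+\sum_{j=1}^m\log^+(1/\sigma_j)\Big\}+O_p(1),$$

*where the last term does not depend on $g$.*

**Theorem 3.** *Suppose that C0, C1 and C3 hold. Under $f_0$ there are random variables $T_{n,r}$, defined in (A.4), such that*

$$T_{n,r}\xrightarrow{d}\chi^2_{2(m-m_0)}$$

*and the following statements hold.*

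(a) *For every fixed $K$, $EM_n^{(K)}=T_{n,r}+o_p(1)$.*

(b) *If C2 also holds, then $\sup_{K\ge1}|EM_n^{(K)}-T_{n,r}|=o_p(1)$ and $M_n=T_{n,r}+o_p(1)$.*

*When $m_0=1$, $T_{n,r}=\sum_{k=3}^{2m}Z_{nk}^2$.*

For the present variance penalty, the case $m_0=1$, $m=2$ of part (a) is Theorem 4 of Chen and Li (2009). The case $r_h\equiv2$ corresponds to Chen, Li and Fu (2012). By part (b), the iterations may be stopped by any rule, including one that depends on the data.

The degrees of freedom again come from the moments. A group of $r_h$ components near one null component can move the Hermite moments of orders $0,\dots,2r_h$ of that component in any direction. Its effect on higher orders is negligible. The null model already moves orders $0,1,2$, so the group contributes $2r_h-2$ new directions.

The grouping and the penalty $p$ can be replaced by a vanishing lower bound on the proportions. Define

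$$LR_n=2\Big[\sup\Big\{l_n(g)+\sum_jp_n(\sigma_j;s_n):\min_j\alpha_j\ge\epsilon_n\Big\}-l_n(\hat f_0)\Big].$$

**Theorem 4.** *Suppose that C1 and C3 hold, $\epsilon_n\to0$ and $n\epsilon_n^2/L_n\to\infty$. If $m_0>1$, suppose also that $\lambda_n\to0$. Under $f_0$,*

$$LR_n=\max_rT_{n,r}+o_p(1),$$

*where the maximum is over all positive integer vectors $r$ with sum $m$. The $T_{n,r}$ converge jointly in distribution. In particular, $LR_n\xrightarrow{d}\chi^2_{2m-2}$ when $m_0=1$.*

We do not know whether the factor $L_n$ can be removed from this condition on $\epsilon_n$.

### 3.3. The penalty and local power

When $\lambda_n$ is a positive constant, C2 holds as soon as $p(\beta)/\log\log(1/\min\beta_{hj})\to-\infty$ as $\min\beta_{hj}\to0$. An example is $p(\beta)=\sum_h\log(r_h\min_j\beta_{hj})$. For two components this is the penalty used by Chen and Li (2009). The order $\log\log$ is the right one for $M_n$.

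**Theorem 5.** *Let $m_0=1$, let $\lambda_n$ be a positive constant, and assume C0. Suppose that, for some $0\le\kappa<1/2$,*

$$p(\beta)\ge-\kappa\log\log(1/\min_j\beta_{1j})$$

*whenever $\min_j\beta_{1j}$ is small. Then $M_n\to\infty$ in probability under the null distribution.*

Now consider homogeneity under alternatives whose log-likelihood ratio against $N(0,1)$ is

$$n^{-1/2}\sum_iu(X_i)-\tfrac12Eu^2+o_p(1),\qquad Eu=0.$$

By contiguity and Le Cam's third lemma, the statistics in Theorem 3 converge to a noncentral $\chi^2_{2m-2}$ with noncentrality $\sum_{k=3}^{2m}\{E(uH_k)\}^2/k!$. In Example 1, Lemma 5(i) gives $u=-\tau H_6/120$. The noncentrality is therefore $0$ for $m=2$ and $\tau^2/20$ for $m=3$.

These results are asymptotic. We have not studied the choice of $\lambda_n$ in finite samples.

## APPENDIX: PROOFS

We first prove two facts about moments. We then approximate the likelihood near $f_0$, bound it everywhere else, and combine the two.

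Write $P$ for the null distribution, $P_n$ for the empirical distribution, $\nu_n=\sqrt n(P_n-P)$ and $d=\|g-f_0\|_1$. Constants $C$ are nonrandom and may depend on $f_0$ and $m$. We use two known facts.

- **(F1)** A real linear combination of $N$ normal densities has at most $2N-2$ sign changes. For distinct variances this follows from Proposition 7 of Kalai, Moitra and Valiant (2010). The general case follows by perturbing the variances; see also Zhang and Zhang (2026).
- **(F2)** Nonzero polynomial multiples of $\exp(at+bt^2/2)$ with distinct pairs $(a,b)$ are linearly independent. This is seen by comparing growth as $t\to\infty$.

### A.1. Moments

Define polynomials $e_k$ by $\exp(at+bt^2/2)=\sum_ke_k(a,b)t^k/k!$. They are homogeneous in the sense that $e_k(\eta a,\eta^2b)=\eta^ke_k(a,b)$. Also $e_k(a,-1)=H_k(a)$, and for $b\ge0$, $e_k(a,b)$ is the $k$th moment of $N(a,b)$. Since $e_k(a,b)$ is the mean of $H_k$ under $N(a,1+b)$, for $|b|<1$ we have

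$$\frac{f(x;a,\sqrt{1+b})}{f(x;0,1)}=\sum_{k\ge0}e_k(a,b)\frac{H_k(x)}{k!}\quad\text{in }L^2\{N(0,1)\}.\tag{A.1}$$

The first lemma is a quantitative form of the theorem of Zhang and Zhang (2026) that is uniform in the weights. The last step of its proof uses their sign-change argument. Related comparisons for location mixtures are in Gassiat and van Handel (2014) and Wu and Yang (2020).

**Lemma 1.** *For each integer $r\ge0$ there is a constant $C$ with the following property. Let $w_0,\dots,w_r$ be real, let $|a_j|\le\eta$ and $|b_j|\le\eta^2$, and put $c_k=\sum_{j=0}^rw_je_k(a_j,b_j)$. Then, for all $k$,*

$$|c_k|\le C\,3^k\sqrt{k!}\,\max_{0\le\ell\le2r}\eta^{k-\ell}|c_\ell|.$$

*Proof.* By homogeneity we may take $\eta=1$. Put

$$F(t)=\sum_jw_j\exp(a_jt+b_jt^2/2)=\sum_kc_kt^k/k!,\qquad D_j=d/dt-a_j-b_jt.$$

Applied to $q(t)\exp(a_it+b_it^2/2)$ with $q$ a polynomial, $D_j$ raises the degree of $q$ by at most one. If $i=j$, it replaces $q$ by $q'$. Hence

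$$D_r^{2^r}\cdots D_1^2D_0F=0.$$

Let $N=2^{r+1}-1$. Let $y_0=F$, and obtain $y_1,\dots,y_N=0$ by applying these $N$ factors one at a time. The vector $y=(y_0,\dots,y_{N-1})$ satisfies $|y'(t)|\le(2+|t|)|y(t)|$ for complex $t$. Moreover $|y(0)|\le C\kappa$, where $\kappa=\max_{k<N}|c_k|$. Gronwall's inequality along rays gives $|F(t)|\le C\kappa\exp(|t|^2)$. Cauchy's estimate on $|t|=\sqrt k$ then gives

$$|c_k|\le C\kappa\,3^k\sqrt{k!}.\tag{A.2}$$

It remains to show that $\kappa\le C\max_{\ell\le2r}|c_\ell|$. Otherwise there is a sequence of configurations with $\kappa=1$ and $c_\ell\to0$ for $\ell\le2r$. By (A.2), we may assume that every $c_k$ converges. By (A.1) and (A.2), the functions

$$u(x)=\sum_jw_j\frac{f(x;a_j/4,\sqrt{1+b_j/16})}{f(x;0,1)}=\sum_k4^{-k}c_k\frac{H_k(x)}{k!}$$

converge in $L^2\{N(0,1)\}$. Their limit $u^*$ is nonzero and is orthogonal to all polynomials of degree at most $2r$.

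By (F1), for each $u$ there is a polynomial $q$ of degree at most $2r$ and norm one with $qu\ge0$. A subsequential limit $q^*$ satisfies $q^*u^*\ge0$ almost everywhere, while $q^*u^*$ has mean zero. This forces $u^*=0$, a contradiction. ∎

For $w\in(0,\infty)^r$, define $\Phi_w:\mathbb R^{2r}\to\mathbb R^{2r}$ by

$$\Phi_{w,k}(a_1,b_1,\dots,a_r,b_r)=\sum_{j=1}^rw_je_k(a_j,b_j),\qquad1\le k\le2r.$$

Put $\rho=\max_j\max(|a_j|,|b_j|^{1/2})$.

**Lemma 2.** *The map $\Phi_w$ is onto, and $\rho\le C_w\max_k|\Phi_{w,k}|^{1/k}$.*

*Proof.* Suppose that $\Phi_w=0$ at some point. Apply Lemma 1 with $w_0=-\sum_jw_j$ and $(a_0,b_0)=(0,0)$. All $c_k$ vanish, so (F2) and the positivity of the weights give $\rho=0$. Thus the origin is the only zero, which is the theorem of Zhang and Zhang (2026). The inequality follows by homogeneity and the compactness of $\{\rho=1\}$.

The Brouwer degree of $\Phi_w$ at $0$ is therefore defined. By homotopy invariance it does not depend on $w$ [Deimling (1985), Chapter 1]. We show that it equals $r!$. The image then contains a neighborhood of $0$, and by homogeneity it is all of $\mathbb R^{2r}$.

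First consider the planar map $G=(e_{2r-1},e_{2r})$. It vanishes only at the origin, because $e_{2r}>0$ elsewhere on $\{b\ge0\}$ and consecutive Hermite polynomials have no common zero. By homogeneity $G$ is proper, so its degree can be computed at the value $(0,-1)$.

The preimages of $(0,-1)$ have $b<0$ and $a=z\sqrt{-b}$, where $H_{2r-1}(z)=0$ and $H_{2r}(z)<0$. Each such $z$ gives exactly one preimage. At a zero of $H_{2r-1}$ we have $H_{2r}=-H_{2r-1}'$. The relevant $z$ are thus the $r$ zeros of $H_{2r-1}$ with positive derivative. Euler's identity $a\,\partial_ae_k+2b\,\partial_be_k=ke_k$ shows that, at each preimage,

$$2b\det G'=2r\,e_{2r}\,\partial_ae_{2r-1}-(2r-1)e_{2r-1}\,\partial_ae_{2r}=-2r\,\partial_ae_{2r-1}<0.$$

Hence $\det G'>0$ at all $r$ preimages, and $\deg G=r$. This settles the case $r=1$.

For $r\ge2$, take $w=(1,\dots,1,\epsilon)$. Let $x$ denote the first $r-1$ pairs and $y$ the last pair. Separating the first $2r-2$ coordinates from the last two, write

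$$\Phi_w(x,y)=\big(F_1(x)+\epsilon G_1(y),\ F_2(x)+\epsilon G(y)\big).$$

Here $F_1$ is the map of the lemma for $r-1$ components. Consider the homotopy

$$\big(F_1(x)+s\epsilon G_1(y),\ sF_2(x)+\epsilon G(y)\big),\qquad0\le s\le1.$$

A zero with $y=0$ has $x=0$. A zero with $y\ne0$ can be rescaled so that $\rho(y)=1$. The first block then gives $\rho(x)\le C\epsilon^{1/(2r-2)}$, so that $|F_2(x)|\le C\epsilon^{(2r-1)/(2r-2)}$. For small $\epsilon$ this cannot cancel $\epsilon G(y)$, whose norm is at least $\epsilon/C$. The homotopy therefore vanishes only at the origin. By induction, $\deg\Phi_w=\deg F_1\cdot\deg G=r!$. ∎

### A.2. The likelihood near the null distribution

Put $f_h=f(\cdot\,;\theta_{0h},\sigma_{0h})$. Near the $h$th null component we use the coordinates

$$a=(\theta-\theta_{0h})/\sigma_{0h},\qquad b=\sigma^2/\sigma_{0h}^2-1,$$

and the boxes $B_h(\eta)=\{|a|\le\eta,\ |b|\le\eta^2\}$. Define

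$$Y_{hk}(x)=\frac{f_h(x)}{k!\,f_0(x)}H_k\Big(\frac{x-\theta_{0h}}{\sigma_{0h}}\Big).$$

These functions are linearly independent by (F2).

For $r\in\{1,\dots,m\}^{m_0}$, let $\mathcal G_r(\eta)$ consist of the functions

$$g=\sum_h\sum_{j\le r_h}\alpha_{hj}f(\cdot\,;\theta_{hj},\sigma_{hj}),\qquad\alpha_{hj}\ge0,\quad(\theta_{hj},\sigma_{hj})\in B_h(\eta).$$

Their total mass need not be one. For such $g$, put

$$c_{hk}=\sum_j\alpha_{hj}e_k(a_{hj},b_{hj})-\pi_{0h}e_k(0,0).$$

Let $c$ and $Y$ be the vectors of those $c_{hk}$ and $Y_{hk}$ with $0\le k\le2r_h$.

**Lemma 3.** *There are $\eta_0>0$, $U\in L^4(P)$ and $\xi_n=O_p(1)$ such that, for all $\eta\le\eta_0$ and $g\in\mathcal G_r(\eta)$,*

$$g/f_0-1=c^\top Y+R,\qquad|R|\le\eta|c|U,\qquad|\nu_nR|\le\eta|c|\xi_n,\qquad|c|\le C\|g-f_0\|_1.$$

*Proof.* Let $\eta\le1/7$. By (A.1), $R=\sum_h\sum_{k>2r_h}c_{hk}Y_{hk}$. This holds at every $x$, by Lemma 1 and Cramér's inequality $|H_k(x)|\le2\sqrt{k!}\,e^{x^2/4}$. For $k>2r_h$, Lemma 1 gives

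$$|c_{hk}|\le C\eta|c|(3/7)^k\sqrt{k!}.$$

For independent standard normal $X$ and $Z$ we have $H_k(x)=E(x+iZ)^k$, and so

$$EH_k(X)^4\le E(X^2+Z^2)^{2k}\le16^k(k!)^2.$$

Since $f_h/f_0\le1/\pi_{0h}$, it follows that $\|Y_{hk}\|_{L^4(P)}\le C2^k/\sqrt{k!}$. We may therefore take

$$U=C\sum_{h,k}(3/7)^k\sqrt{k!}\,|Y_{hk}|,\qquad\xi_n=C\sum_{h,k}(3/7)^k\sqrt{k!}\,|\nu_nY_{hk}|.$$

The first series converges in $L^4(P)$, and the second has bounded expectation.

Finally, $P|c^\top Y|\ge|c|/C$ by linear independence. This gives the last inequality when $\eta_0$ is small. ∎

We fix one $\eta_0$ for all $r$. We take it so small that each point of $B_h(\eta_0)$ is strictly closer to $(\theta_{0h},\sigma_{0h})$ than to the other null pairs.

**Lemma 4.** *For each $0<\eta\le\eta_0$ there is $C_\eta$ such that the following holds for every mixture (1.1). The total weight outside $\bigcup_hB_h(\eta)$ is at most $C_\eta d$, and the weight in $B_h(\eta)$ differs from $\pi_{0h}$ by at most $C_\eta d$.*

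*Proof.* Suppose that the first claim fails along a sequence of mixtures. Pass to a subsequence along which each pair $(\theta_j,\sigma_j)$ either converges in $\mathbb R\times(0,\infty)$ or leaves every compact set. Write $g=g_1+g_2$, where $g_1$ collects the components that converge to null pairs. The mass $w$ of $g_2$ is eventually at least the weight outside the boxes, so $d/w\to0$.

Since $\|g_1-f_0\|_1\le d+w$, Lemma 3 shows that, along a further subsequence, $(g_1-f_0)/w$ converges in $L^1$ to $f_0\,\gamma^\top Y$ for some vector $\gamma$. Hence $g_2/w\to-f_0\,\gamma^\top Y$ in $L^1$.

A sequence that converges in $L^1$ is tight and uniformly integrable. The components of $g_2/w$ that leave every compact set must therefore have weights tending to zero. Thus $-f_0\,\gamma^\top Y$ is a probability mixture of normal densities, none of which is a null component. This contradicts (F2).

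The second claim follows by applying Lemma 3 to the part of $g$ inside the boxes and looking at $c_{h0}$. ∎

When $g\in\mathcal G_r(\eta)$ is a density, $\sum_hc_{h0}=0$. Let

$$S_r=\Big\{c^\top Y:\sum_hc_{h0}=0\Big\},\qquad Q_{n,r}=\max_{u\in S_r}(2\nu_nu-Pu^2).$$

The elements of $S_r$ have mean zero, and $\dim S_r=2\sum_hr_h+m_0-1$.

**Lemma 5.** (i) *Let $\eta_n\to0$, $z=\sqrt n\,c$ and $I=P(YY^\top)$. Uniformly over densities $g\in\mathcal G_r(\eta_n)$ with $d\le n^{-1/3}$,*

$$2\{l_n(g)-l_n(f_0)\}=2z^\top\nu_nY-z^\top Iz+o_p(1)(1+|z|^2)\le Q_{n,r}+o_p(1).\tag{A.3}$$

(ii) *For any fixed positive $\beta$, there is a random mixture with within-group proportions $\beta$ and*

$$\pi_h-\pi_{0h}=O_p(n^{-1/2}),\qquad a_{hj}=O_p(n^{-1/(4r_h)}),\qquad b_{hj}=O_p(n^{-1/(2r_h)}),$$

*for which $2\{l_n(g)-l_n(f_0)\}=Q_{n,r}+o_p(1)$.*

*Proof.* Put $v=g/f_0-1$. Since $|Y|+U\in L^4(P)$, Lemma 3 gives $\max_i|v(X_i)|=o_p(n^{-1/12})$ uniformly. Therefore

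$$2\sum_i\log\{1+v(X_i)\}=2\sqrt n\,\nu_nv-\{1+o_p(1)\}nP_nv^2.$$

Lemma 3 and the law of large numbers give the equality in (A.3). The inequality follows because $I$ is positive definite.

For (ii), let $\hat z=O_p(1)$ maximize $2z^\top\nu_nY-z^\top Iz$ subject to $\sum_hz_{h0}=0$. Put $\pi_h=\pi_{0h}+\hat z_{h0}/\sqrt n$. By Lemma 2, we can solve

$$\sum_j\beta_{hj}e_k(a_{hj},b_{hj})=\hat z_{hk}/(\pi_h\sqrt n),\qquad1\le k\le2r_h,$$

and the solution has the stated orders. Then $c=\hat z/\sqrt n$, and $d=O_p(n^{-1/2})$ by Lemma 3. Part (i) now applies. ∎

Let $\mathbf 1=(1,\dots,1)$ and $\sum_hr_h=m$. The orthogonal complement of $S_{\mathbf 1}$ in $S_r\subset L^2(P)$ has dimension $2(m-m_0)$. If $\{u_\ell\}$ is an orthonormal basis of this complement, then

$$T_{n,r}:=Q_{n,r}-Q_{n,\mathbf 1}=\sum_{\ell=1}^{2(m-m_0)}(\nu_nu_\ell)^2.\tag{A.4}$$

By the central limit theorem these variables converge jointly in $r$, each to $\chi^2_{2(m-m_0)}$. For $m_0=1$, the basis can be taken to be the normalized Hermite polynomials of degrees $3,\dots,2m$.

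### A.3. The likelihood on the whole parameter space

We first bound the gain from a single added component. Put

$$W_n(\gamma,\theta,\sigma)=\sum_i\log\Big\{1+\gamma\frac{f(X_i;\theta,\sigma)}{f_0(X_i)}\Big\}-n\gamma.$$

**Lemma 6.** *Uniformly in $0\le\gamma\le1$, $\theta\in\mathbb R$ and $\sigma>0$,*

$$W_n(\gamma,\theta,\sigma)\le12\log\log n+28\log^+(1/\sigma)+O_p(1).$$

*Proof.* Choose $x_n=C\sqrt{\log n}$ so that all observations lie in $[-x_n,x_n]$ with probability tending to one. On this interval $f_0\ge n^{-C}$. If $\gamma f\le f_0/n$ throughout the interval, then $W_n\le1$.

Otherwise the quadratic $q(x)=\log\{\gamma f(x;\theta,\sigma)\}$ exceeds $-C\log n$ at some $x_0$ in the interval. Suppose that $\sigma\ge\tau$, where $\tau\le1$. Then both $|q(x_0)|$ and $(x_0-\theta)^2/\sigma^2$ are at most $C\{\log n+\log(1/\tau)\}$. It follows that the three coefficients of $q$, as a polynomial in $\zeta=x/x_n$, are bounded by $D_\tau=C\tau^{-2}\log n$.

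For any quadratic $q$, let $t_q=(e^q/f_0)1_{[-x_n,x_n]}$ and

$$\widetilde W(q)=nP_n\log(1+t_q)-nPt_q.$$

On the event above, $W_n\le\widetilde W(q)$. Cover the coefficient cube $[-D_\tau,D_\tau]^3$ by $O(D_\tau^3)$ cells of the form

$$\{q_0+\Delta:\ \Delta=\Delta_0+\Delta_1\zeta+\Delta_2\zeta^2,\ \ |\Delta_0|+2|\Delta_1|+4|\Delta_2|\le1/20\}.$$

Fix a cell, and put

$$t=t_{q_0},\qquad y=t/(1+t),\qquad\Gamma=nP(ty),\qquad\epsilon=e^{1/20}-1<1/12.$$

We have $e^\Delta-1=\sum_{\ell\ge0}\delta_\ell\zeta^\ell$ with $\sum_\ell2^\ell|\delta_\ell|\le\epsilon$. Concavity of the logarithm and the identity $t-y=ty$ give

$$\begin{aligned}\widetilde W(q_0+\Delta)&\le\widetilde W(q_0)+n(P_n-P)\{y(e^\Delta-1)\}-nP\{ty(e^\Delta-1)\}\\&\le\widetilde W(q_0)+2\epsilon\Sigma+\epsilon\Gamma,\end{aligned}$$

where $\Sigma=\sum_\ell2^{-\ell-1}|n(P_n-P)(y\zeta^\ell)|$.

For $|u|\le1$ we have $E\exp\{n(P_n-P)u\}\le\exp(nPu^2)$. Since $|y\zeta^\ell|\le1$ and $nPy^2\le\Gamma$, Jensen's inequality gives $Ee^\Sigma\le2e^\Gamma$. Also $1+t/2-\sqrt{1+t}\ge ty/8$, so $Ee^{\widetilde W(q_0)/2}\le e^{-\Gamma/8}$. By the Cauchy–Schwarz and Jensen inequalities,

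$$E\sup_{\rm cell}e^{\widetilde W/4}\le e^{\epsilon\Gamma/4}\,e^{-\Gamma/16}\,(2e^\Gamma)^{\epsilon/2}\le2.$$

The supremum of $e^{\widetilde W/4}$ over the whole cube therefore has expectation at most $C\tau^{-6}(\log n)^3$. Multiply this supremum by $\tau^7$ and sum over $\tau=1,1/2,1/4,\dots$. By Markov's inequality the sum is $O_p\{(\log n)^3\}$. Taking logarithms proves the lemma. ∎

*Proof of Theorem 2.* Write $g=g_1+g_2$, where $g_1$ collects the components in $\bigcup_hB_h(\eta_0)$. Let $w$ be the mass of $g_2$, and put

$$v=g_1/f_0-1,\qquad t=g_2/f_0,\qquad u=v+t,\qquad u_-=\max(-u,0).$$

The use of the negative part follows an idea of Gassiat (2002). Let $0<\mu\le1/2$ and $y=\mu t$. Then

$$\mu^{-1}\log(1+\mu u)-\log(1+u)=\int_0^u\frac{(1-\mu)x\,dx}{(1+x)(1+\mu x)}\ge\frac{u_-^2}4.$$

By concavity and the arithmetic–geometric mean inequality,

$$\begin{aligned}\mu^{-1}\log(1+y+\mu v)&\le\mu^{-1}\log(1+y)+v-\frac{vy}{1+y}\\&\le v+\mu v^2+\mu^{-1}\Big\{\log(1+y)+\frac{y^2}{4(1+y)^2}\Big\}.\end{aligned}$$

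The expression in braces is at most $2\log(1+y/2)$, because

$$2\log(1+y/2)-\log(1+y)=-\log\{1-y^2/(2+y)^2\}\ge y^2/(2+y)^2.$$

Now sum over the observations. Using $Pv=-w$ and the subadditivity of $\log(1+\cdot)$ on $[0,\infty)$, we obtain

$$l_n(g)-l_n(f_0)\le\sqrt n\,\nu_nv+\mu nP_nv^2-\frac n4P_nu_-^2+\frac2\mu\sum_{j\in g_2}W_n(\mu\alpha_j/2,\theta_j,\sigma_j).\tag{A.5}$$

By Lemma 4, $\|g_1-f_0\|_1\le d+w\le Cd$. Apply Lemma 3 with $r=(m,\dots,m)$. It gives $|\nu_nv|\le d\,O_p(1)$ and, with probability tending to one, $P_nv^2\le C_1d^2$ for a constant $C_1$. Both bounds are uniform in $g$.

For $0<s<1$, the set $\{u_->s\}$ is where $g-(1-s)f_0<0$. By (F1), apart from isolated zeros of this function, it is a union of at most $m+m_0$ intervals. For all but finitely many $s$, no observation is such a zero. Integrating over $s$ and using Kolmogorov's theorem gives $\sup_g|(P_n-P)u_-|=O_p(n^{-1/2})$. Since $Pu_-=d/2$,

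$$nP_nu_-^2\ge n(P_nu_-)^2\ge nd^2/8-O_p(1).$$

Choose $\mu$ so that $\mu C_1\le1/128$, and note that $\sqrt n\,d\,O_p(1)\le nd^2/128+O_p(1)$. The theorem now follows from (A.5) and Lemma 6. ∎

### A.4. The limiting distributions

Since $x-\log x-1\ge\max(0,x/2-1)$,

$$\sup_\sigma\{C\log^+(1/\sigma)+p_n(\sigma;\tau)\}\le C'\{1+\log^+(1/\lambda_n)+\log^+(1/\tau)\}.$$

Let $l_n^*(g)$ denote $l_n(g)$ plus the variance penalties. Whenever the reciprocals of the centers $\tau$ are $O_p(1)$, Theorem 2 gives

$$\sup_g\{l_n^*(g)-l_n(f_0)+nd^2/64\}\le O_p(L_n).\tag{A.6}$$

We will also use the following observation. If an event has probability tending to one for each fixed $\eta>0$, then the same is true for some sequence $\eta_n\to0$.

*The null fit.* Apply (A.6) with $m=m_0$ and $\lambda_n=1$, and compare $\hat f_0$ with $f_0$. This gives $n\|\hat f_0-f_0\|_1^2=O_p(\log\log n)$. By Lemma 4, each $B_h(\eta)$ contains exactly one fitted component with probability tending to one.

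The penalty at $\hat f_0$ thus differs by $o_p(1)$ from the penalty at the mixture of Lemma 5(ii) with $r=\mathbf 1$. Both parts of Lemma 5 now give

$$2\{l_n(\hat f_0)-l_n(f_0)\}=Q_{n,\mathbf 1}+o_p(1).\tag{A.7}$$

By (A.3), $c=O_p(n^{-1/2})$ at $\hat f_0$. Since $c_{h1}=\hat\pi_ha_h$ and $c_{h2}=\hat\pi_h(a_h^2+b_h)$, the estimates $\hat\theta_h$ and $\hat\sigma_h$ are $\sqrt n$-consistent.

*Proof of Theorem 3.* We proceed in four steps.

*Step 1: the lower bound.* The mixture in Lemma 5(ii) belongs to $\Omega$ with probability tending to one. Its variance penalty is $O_p(\lambda_nn^{-1/m})=o_p(1)$. Hence

$$pl_n(\Psi_\ell^{(1)})\ge l_n(f_0)+Q_{n,r}/2+p(\beta^{[\ell]})+o_p(1).$$

An EM-iteration never decreases $pl_n$. Taking $\ell=1$ and using (A.7), we see that both $\inf_KEM_n^{(K)}$ and $M_n$ are at least $T_{n,r}+o_p(1)$.

Fix $A_0>\max_\ell|p(\beta^{[\ell]})|$. With probability tending to one, all iterates satisfy

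$$pl_n(\Psi)\ge l_n(f_0)-A_0.\tag{A.8}$$

*Step 2: localization.* Let $\mathcal A_n$ be the set of $\Psi\in\Omega$ that satisfy (A.8) and $\min\beta_{hj}\ge n^{-1/3}$. By (A.6) and C3, $d=o_p(n^{-1/3})$ uniformly on $\mathcal A_n$.

Fix $\eta\le\eta_0$. With probability tending to one, $B_h(\eta)$ meets no cell other than $V_h$, so every component in $B_h(\eta)$ belongs to group $h$. Lemma 4 gives $\pi_h\ge\pi_{0h}-C_\eta d$ for every $h$. Since both sets of proportions sum to one, $\pi_h=\pi_{0h}+o_p(1)$. Every weight $\pi_h\beta_{hj}$ then exceeds $C_\eta d$, and by Lemma 4 no component lies outside the boxes.

Call $\Psi$ *$\eta$-close* if $(\theta_{hj},\sigma_{hj})\in B_h(\eta)$ and $|\pi_h-\pi_{0h}|\le\eta$ for all $h,j$. We have shown that, with probability tending to one, every point of $\mathcal A_n$ is $\eta$-close. The penalties are nonpositive, so Lemma 5(i) and (A.7) give

$$2\{\sup_{\mathcal A_n}pl_n-l_n(\hat f_0)\}\le T_{n,r}+o_p(1).\tag{A.9}$$

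*Step 3: one iteration.* Let $\Psi$ be $\eta$-close, with $\eta$ small and fixed. Then both $|\log\{f(x;\theta_{hj},\sigma_{hj})/f_h(x)\}|$ and $|\log\{g(x)/f_0(x)\}|$ are at most $C\eta(1+x^2)$. The function $(1+x^2)^2\exp\{C\eta(1+x^2)\}$ is $P$-integrable for small $\eta$. Hence, uniformly over such $\Psi$,

$$P_n\Big\{\frac{x^kf(x;\theta_{hj},\sigma_{hj})}{g(x)}\Big\}=\int x^kf_h(x)\,dx+O(\eta)+o_p(1),\qquad k=0,1,2.$$

The factor $\pi_h\beta_{hj}$ cancels from the weighted mean and variance of the M-step. The updated $\sigma_{hj}^2$ is a convex combination of that weighted variance and $\hat\sigma_h^2$. The updated pair is therefore within $O(\eta)+o_p(1)$ of $(\theta_{0h},\sigma_{0h})$.

Consequently, with probability tending to one, the update of every $\eta$-close $\Psi$ lies in $\Omega$, and $n_{hj}\ge n\pi_{0h}\beta_{hj}/2$.

*Step 4: induction.* Suppose that C2 holds. By (A.6), $-p(\beta)\le O_p(L_n)$ uniformly over the points satisfying (A.8). With probability tending to one, every such point therefore has $\min\beta_{hj}>n^{-1/3}$. This restricts the supremum in $M_n$ to $\mathcal A_n$.

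Together with Steps 2 and 3, it also shows by induction that every $\Psi_\ell^{(K)}$ lies in $\mathcal A_n$. The event on which this holds does not depend on $K$. Part (b) follows from Step 1 and (A.9).

Without C2, compare the updated proportions $\beta'$ with $\beta^{[1]}$ in the M-step. Since $p\le0=p(\beta^{[1]})$,

$$\sum_{h,j}n_{hj}\log\beta'_{hj}\ge n\log\min\beta^{[1]}_{hj}.$$

If the current point is $\eta$-close and $\min\beta_{hj}\ge\epsilon$, Step 3 gives $\min\beta'_{hj}\ge\exp(-C/\epsilon)$. For fixed $K$, the proportions thus stay above a positive constant. The same induction places the first $K$ iterates in $\mathcal A_n$, which proves (a). ∎

*Proof of Theorem 4.* For each $r$, the mixture of Lemma 5(ii) satisfies $\min\alpha_j\ge\epsilon_n$ with probability tending to one. Its variance penalty is $O_p(\lambda_n)$ if $m_0>1$ and $O_p(\lambda_nn^{-1/m})$ if $m_0=1$. With (A.7), this gives the lower bound.

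For the upper bound it suffices to consider mixtures with $l_n^*(g)\ge l_n(f_0)-1$. By (A.6), these have $d=O_p\{(L_n/n)^{1/2}\}=o_p(\epsilon_n)$. By Lemma 4, all their components lie in the boxes and every box is occupied. Thus $g\in\mathcal G_r(\eta_n)$ for some $r$ with sum $m$ and some $\eta_n\to0$. Lemma 5(i) and (A.7) complete the proof. ∎

*Proof of Theorem 1.* Only points with penalized log-likelihood at least $l_n(f_0)$ matter, because the null fit with $\alpha=\omega$ is such a point.

For small $\epsilon$, with probability tending to one, any $m$ intervals of radius $\epsilon$ together contain at most $n/2$ observations. Hence

$$l_n(g)\le-n\log\sigma-n\epsilon^2/(4\sigma^2).$$

So $\sigma$ exceeds a positive constant at all relevant points. For these points, Theorem 2 gives (A.6) with $L_n=\log\log n$. As in Steps 4 and 2 above, C2 then places them in $\mathcal G_m(\eta_n)$ with $\eta_n\to0$ and $d\le n^{-1/3}$.

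We drop the index $h$ and note that $c_0=0$. The quadratic form in (A.3) is

$$\sum_{k=1}^{2m}\big(2z_kZ_{nk}/\sqrt{k!}-z_k^2/k!\big).\tag{A.10}$$

*Upper bound.* We claim that $c_{2m}\le C\eta_n|c|$. Let $b$ be the common variance coordinate. If $b>0$, then

$$c_{2m}\le C\sum_j\alpha_j(a_j^2+b)^m\le C\eta_n^{2m-2}c_2.$$

If $b\le0$, let $\xi\sim N(0,-b)$. Then $\sum_j\alpha_je^{a_jt}=(1+\sum_{k\ge1}c_kt^k/k!)\,Ee^{t\xi}$. Comparing coefficients shows that every polynomial $q$ satisfies

$$\sum_j\alpha_jq(a_j)=Eq(\xi)+\sum_{k\ge1}c_kEq^{(k)}(\xi)/k!.$$

Take $q(x)=\prod_j(x-a_j)^2$. The left side vanishes and $Eq(\xi)\ge0$. The coefficient of $c_{2m}$ is one, and the other coefficients are $O(\eta_n)$. This proves the claim.

Replacing $z_{2m}$ by $\min(z_{2m},0)$ thus changes (A.10) by $o_p(1)(1+|z|^2)$. Maximizing over $z_{2m}\le0$ and subtracting $Q_{n,\mathbf 1}=Z_{n1}^2+Z_{n2}^2$ gives the upper bound.

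*Lower bound.* We perturb the Gauss–Hermite configuration used by Wu and Yang (2020). Let $x_j^*$ be the zeros of $H_m$. The rule is exact for polynomials of degree below $2m$, and $H_{2m}-H_m^2$ is such a polynomial. Therefore

$$\sum_j\omega_jH_k(x_j^*)=0\quad(1\le k<2m),\qquad\sum_j\omega_jH_{2m}(x_j^*)=-m!.$$

The map $(\alpha,x)\mapsto\{\sum_j\alpha_jH_k(x_j)\}_{k=0}^{2m-1}$ has a nonsingular Jacobian at $(\omega,x^*)$. Indeed, a polynomial of degree below $2m$ with $m$ double zeros vanishes identically.

Put $z_k=\sqrt{k!}\,Z_{nk}$ for $1\le k<2m$, and

$$z_{2m}=\min\{\sqrt{(2m)!}\,Z_{n,2m},\,-1/\log n\},\qquad\eta^{2m}=|z_{2m}|/(m!\sqrt n).$$

For $k<2m$ we have $z_k/(\sqrt n\,\eta^k)=O_p(\eta\log n)=o_p(1)$. The inverse function theorem gives $(\alpha,x)=(\omega,x^*)+o_p(1)$ with

$$\sum_j\alpha_j=1,\qquad\sum_j\alpha_jH_k(x_j)=z_k/(\sqrt n\,\eta^k)\quad(1\le k<2m).$$

The mixture with $a_j=\eta x_j$ and $b=-\eta^2$ then has $\sqrt n\,c_k=z_k$ for $k<2m$ and $\sqrt n\,c_{2m}=z_{2m}+o_p(1)$. Its penalties are $p(\alpha)=o_p(1)$ and $O_p(\lambda_nn^{-1/m})$. By (A.3), it attains the upper bound up to $o_p(1)$.

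The $Z_{nk}$ are asymptotically independent standard normal variables, which gives the stated limit. ∎

*Proof of Theorem 5.* By invariance we may take $f_0=f(\cdot\,;0,1)$. Liu and Shao (2004), sharpening the divergence found by Hartigan (1985), proved that

$$2\sup_{\alpha,\theta}\big[l_n\{(1-\alpha)f_0+\alpha f(\cdot\,;\theta,1)\}-l_n(f_0)\big]=\log\log n+O_p(1).$$

Take a pair $(\alpha,\theta)$ within one of the supremum, and replace $\alpha$ by $(1-2/n)\alpha+1/n$. The new density is at least $1-2/n$ times the old one, so the log-likelihood falls by at most a constant. Split the first component into $m-1$ equal copies. All proportions are now at least $1/(mn)$, so $p(\beta)\ge-\kappa\log\log n-C$. The variance penalty is $o_p(1)$, and $l_n(\hat f_0)-l_n(f_0)=O_p(1)$. Hence

$$M_n\ge(1-2\kappa)\log\log n-O_p(1).\qquad∎$$
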